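\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarkQuestion}[thm]{Remark and Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
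\DeclareMathOperator{\diag}{diag}

\title{Cores of powers of generic ideals of maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the core of every power of the ideal of maximal minors of a generic matrix in characteristic zero. In general these ideals are not equimultiple, and they lack the residual properties on which the known formulas for cores depend. We show that the core is generated by a single explicit irreducible representation. We also decide when it is integrally closed and when it is the intersection of finitely many reductions.
\end{abstract}

\maketitle

\section{Introduction}

The core of an ideal $I$, introduced by Rees and Sally \cite{RS88}, is the intersection of all ideals $J\subset I$ over which $I$ is integral. To know the core is to know the best statement of Brian\c{c}on--Skoda type for $I$ that is independent of $J$. Following the work of Huneke and Swanson \cite{HS95} and of Corso, Polini and Ulrich \cite{CPU01,CPU02}, the formula
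\begin{equation}\label{eqColon}
\core(I)=J^{r+1}:I^r \qquad (J \text{ a minimal reduction},\ r\gg0)
\end{equation}
was established in residue characteristic zero for equimultiple ideals of Cohen--Macaulay local rings. It also holds for ideals of Gorenstein local rings that have few generators locally and whose low powers have large depth, see \cite{HyS03,HT05,PU05}. For an equimultiple ideal of height $h$ in a local ring of a smooth complex variety, Hyry and Smith \cite{HyS03} identify the core with the multiplier ideal of $I^h$, provided that the Rees algebra has rational singularities.

Little is known without such hypotheses. The core may then depend on special reductions, and there is no general way to find these, see the introduction of \cite{FMPU23}. Ideals of maximal minors are a basic case in point. With two or more rows and more columns than rows they are not equimultiple, and the usual hypotheses of the theory of residual intersections fail already for a generic $2\times n$ matrix with $n\ge4$. Residual intersections of these ideals were studied by Eisenbud, Huneke and Ulrich \cite{EHU20} and by Tarasova \cite{Tar22}. We know of no computation of their cores, except when the matrix has one row or the ideal has no proper reduction.

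In this article we compute the cores of all ideals of generic maximal minors and of all their powers. For a partition $\mu$, let $I_\mu(M)$ be the ideal generated by the entries of the Schur functor $\Sch_\mu$ applied to a matrix $M$, see \Cref{secInv}. We leave out square matrices, for which the ideal is principal.

\begin{theorem}\label{mainthm}
Let $M$ be an $m\times n$ matrix over a ring $R$, where $1\le m<n$. Assume either that $R$ is the polynomial ring in the entries of $M$ over a field of characteristic zero, or that $R$ is a Noetherian local ring containing $\QQ$ in which the entries of $M$ form a regular sequence. Let $I$ be the ideal of maximal minors of $M$ and let $s\ge1$. Then
\begin{equation*}
\core(I^s)=I_\lambda(M),\qquad\text{where}\quad \lambda_i=s\big((m-i+1)(n-m)+1\big)-(n-i)\quad\text{for } 1\le i\le m.
\end{equation*}
Moreover, $\core(I^s)=J\cdot I_{(\lambda_1-s,\dots,\lambda_m-s)}(M)$ for every reduction $J$ of $I^s$.
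\end{theorem}

Concretely, let $\Delta_i$ be the upper left $i\times i$ minor of the generic matrix. Then $\core(I^s)$ is the smallest ideal that is stable under row and column operations and contains
\begin{equation*}
(\Delta_1\Delta_2\cdots\Delta_{m-1})^{s(n-m)-1}\cdot\Delta_m^{(s-1)(n-m+1)+1}.
\end{equation*}
This behavior differs from that of equimultiple ideals. The core is integrally closed only if $(m-1)(s(n-m)-1)\le1$ (Corollary~\ref{corClosed}), so in all other cases it is not a multiplier ideal. It is also rarely an intersection of finitely many reductions (Corollary~\ref{corFinite}).

We prove \Cref{mainthm} by treating each irreducible representation in the polynomial ring separately. To place a representation inside every reduction, we apply Bott's theorem to a Koszul complex on a Grassmannian. This is the complex used for Skoda's theorem in \cite[Sec.\ 9.6]{Laz04}, and the use of Bott's theorem for powers of $I$ follows \cite{Wey03,RWW14}. To exclude all other representations, we build special reductions which restrict to minimal reductions for a generic matrix of size $(m-i+1)\times(n-i+1)$. The number $\lambda_i$ then comes from the generating degree of a graded canonical module. This way of combining smaller generic matrices with canonical modules was used by Kim, Miller and Niu \cite[Prop.\ 3.1]{KMN19} to find orders of vanishing of generic links.

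\section{Preliminaries}

Let $k$ be a field of characteristic zero and fix integers $1\le m<n$ and $s\ge 1$. From now on $M=(x_{ij})$ is an $m\times n$ matrix of indeterminates, $S=k[M]$ is the polynomial ring in its entries, $\m$ is the ideal they generate, and $I$ is the ideal of maximal minors. For $1\le i\le m$ we put
\begin{equation*}
m_i=m-i+1,\qquad n_i=n-i+1,\qquad \ell_i=m_i(n-m)+1,\qquad \rho_i=s\ell_i-n_i,
\end{equation*}
and $\ell=\ell_1$. Thus $\lambda_i=\rho_i+1$. We have
\begin{equation}\label{eqLambda}
\lambda_i-\lambda_{i+1}=s(n-m)-1\ge0\quad(i<m),\qquad \lambda_m=(s-1)(n-m+1)+1\ge s .
\end{equation}
Observe that $(\lambda_i,\dots,\lambda_m)$ is the partition which \Cref{mainthm} assigns to an $m_i\times n_i$ matrix. We write $(j^m)$ for $(j,\dots,j)$, and $\mu\supset\nu$ if $\mu_i\ge\nu_i$ for all $i$.

\subsection{Reductions and the core}

\begin{definition}
An ideal $J\subset\mathfrak a$ of a Noetherian ring is a {\it reduction} of $\mathfrak a$ if $\mathfrak a^{r+1}=J\mathfrak a^r$ for some $r$. The {\it core} of $\mathfrak a$ is the intersection of all its reductions.
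\end{definition}

Reductions remain reductions after extension along a ring homomorphism. In a local ring $(R,\n)$, an ideal $J\subset\mathfrak a$ is a reduction if and only if its image in $\mathfrak a/\n\mathfrak a$ has no zero on the projective spectrum of the fiber ring $\bigoplus_j\mathfrak a^j/\n\mathfrak a^j$, see \cite[Sec.\ 8.2]{HS06}.

\subsection{Invariant ideals}\label{secInv}
Write $S=\Sym(E\otimes F)$ with $\dim E=m$ and $\dim F=n$. Cauchy's formula gives
\begin{equation*}
S=\bigoplus_\mu P_\mu,\qquad P_\mu\cong\Sch_\mu E\otimes\Sch_\mu F,
\end{equation*}
where $\mu$ runs over the partitions with at most $m$ parts. The $P_\mu$ are pairwise non-isomorphic irreducible representations of $\GL(E)\times\GL(F)$, defined over $\QQ$. Hence every invariant subspace of $S$ is a sum of some of them. The space $P_\mu$ is spanned by the entries of the matrix $\Sch_\mu(M)$. Its highest weight vector is $\prod_i\Delta_i^{\mu_i-\mu_{i+1}}$, where $\mu_{m+1}=0$. Let $I_\mu=P_\mu S$. By a theorem of De Concini, Eisenbud and Procesi \cite[Thm.\ 4.1]{DEP80},
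\begin{equation}\label{eqDEP}
I_\mu=\bigoplus_{\nu\supset\mu}P_\nu .
\end{equation}
The products of $j$ maximal minors span $P_{(j^m)}$, so $I^j=I_{(j^m)}$.

If $N$ is an $m\times n$ matrix over a $\QQ$-algebra, then $I_\mu(N)$ denotes the ideal generated by the entries of $\Sch_\mu(N)$. It is the extension of $I_\mu\subset\QQ[M]$ along $M\mapsto N$. Since $\Sch_\mu$ is a functor, $I_\mu(N)$ does not change when $N$ is multiplied on either side by an invertible matrix. The empty partition gives the unit ideal.

\begin{lemma}\label{lemBlock}
Let $1\le i\le m+1$, and let $N=\diag(1_{i-1},N')$ be the block matrix formed by an identity matrix of size $i-1$ and a matrix $N'$. Then $I_\mu(N)=I_{(\mu_i,\dots,\mu_m)}(N')$.
\end{lemma}

\begin{proof}
By induction we may take $i=2$. By the branching rule, $\Sch_\mu(N)$ is the direct sum of the maps $\Sch_\nu(N')$, where $\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\cdots$. So $I_\mu(N)$ is the sum of the ideals $I_\nu(N')$. The partition $(\mu_2,\dots,\mu_m)$ is one of these $\nu$ and is contained in all of them. Now use \eqref{eqDEP}.
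\end{proof}

\subsection{The Grassmannian}\label{secGrass}
Let $G$ be the Grassmannian of $m$-dimensional subspaces of $k^n=F^*$, which we regard as row spaces of matrices. It has dimension $\ell-1$. Let $\cQ$ be the tautological quotient of $F\otimes\cO_G$ of rank $m$, and decompose
\begin{equation*}
\Sym(E\otimes\cQ)=\bigoplus_\mu\cP_\mu,\qquad \cP_\mu\cong\Sch_\mu E\otimes\Sch_\mu\cQ .
\end{equation*}
By the Borel--Weil theorem, the natural ring map $S\to H^0(G,\Sym(E\otimes\cQ))$ is an isomorphism, and it identifies $P_\mu$ with $H^0(G,\cP_\mu)$. The line bundle $\cO_G(1):=\cP_{(1^m)}\cong\det\cQ$ gives the Pl\"ucker embedding. Multiplication induces isomorphisms
\begin{equation}\label{eqTwist}
\cP_\mu\otimes\cO_G(j)\cong\cP_{\mu+(j^m)}\qquad(j\ge0),
\end{equation}
because on each fiber it is multiplication by a power of the determinant of a generic square matrix, and the two ranks agree. In particular,
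\begin{equation*}
A=\bigoplus_{j\ge 0}A_j,\qquad A_j=P_{(j^m)}=H^0(G,\cO_G(j)),
\end{equation*}
is the homogeneous coordinate ring of $G$, and $A_jP_\mu\subset P_{\mu+(j^m)}$.

\begin{lemma}\label{lemBott}
Let $\nu_1\ge\dots\ge\nu_m$ be integers. If $j>0$ and $H^j(G,\Sch_\nu\cQ)\neq0$, then there is an $i\in\{1,\dots,m\}$ with $j=\ell_i-1$ and $\nu_i\le -n_i$.
\end{lemma}

\begin{proof}
Consider the sequence
\begin{equation*}
(\nu_1+n-1,\ \dots,\ \nu_m+n-m,\ n-m-1,\ \dots,\ 1,\ 0).
\end{equation*}
Bott's theorem \cite[Cor.\ 4.1.9]{Wey03} says that $H^j(G,\Sch_\nu\cQ)\ne0$ only if its entries are distinct and $j$ is the number of pairs of entries that stand in increasing order. The first $m$ entries decrease strictly, and each of them must be either negative or at least $n-m$. Since $j>0$, one of them is negative. Let $\nu_i+n-i$ be the first negative one. Then $\nu_i\le-n_i$ and $j=m_i(n-m)=\ell_i-1$.
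\end{proof}

\subsection{Parameter spaces and socle degrees}

\begin{definition}
A {\it parameter space} is a subspace $V\subset A_s$ of dimension $\ell$ without base points on $G$.
\end{definition}

A subspace of $A_s$ without base points has dimension at least $\ell$, and it contains a parameter space because $k$ is infinite. A basis of a parameter space $V$ is a homogeneous system of parameters of $A$. Thus $A_{j+s}=VA_j$ for $j\gg0$, and $VS$ is a reduction of $I^s$.

\begin{lemma}\label{lemSocle}
Let $V$ be a parameter space and put $\rho=\rho_1=s\ell-n$.
\begin{enumerate}[$(a)$]
\item The ring $A/VA$ is Artinian and Gorenstein, with socle in degree $\rho$.
\item $I^{\rho}\not\subset VS$.
\item If $V\subsetneq W\subset A_s$ is a larger subspace, then $A_\rho=WA_{\rho-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $A$ is Cohen--Macaulay with graded canonical module $A(-n)$, see \cite{Hoc73,BH92}. The ideal $VA$ is generated by a regular sequence of $\ell$ forms of degree $s$. So the canonical module of $A/VA$ is $(A/VA)(s\ell-n)$, which proves $(a)$.

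Since $VP_\mu\subset P_{\mu+(s^m)}$ for every $\mu$, we have $VS\cap A=VA$. Hence $(b)$ follows from $(a)$. In $(c)$, the ideal generated by $W$ in $A/VA$ is nonzero. It therefore contains the socle, which is $(A/VA)_\rho$.
\end{proof}

The next lemma relates parameter spaces to reductions that need not be homogeneous.

\begin{lemma}\label{lemFlat}
Take $k=\QQ$. Let $(R,\n,K)$ be a Noetherian local ring containing $\QQ$, and let $N$ be an $m\times n$ matrix whose entries form a regular sequence in $\n$. View $R$ as an $S$-algebra by $M\mapsto N$.
\begin{enumerate}[$(a)$]
\item The map $S_\m\to R$ is faithfully flat.
\item $I_\mu R/\n I_\mu R=P_\mu\otimes_\QQ K$ for all $\mu$, compatibly with the products $A_j\times P_\mu\to P_{\mu+(j^m)}$.
\item If $J$ is a reduction of $I^sR$, then its image in $A_s\otimes_\QQ K$ contains a parameter space over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
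The Koszul complex on the entries of $N$ shows that $\operatorname{Tor}_1^{S}(S/\m,R)=0$, so $(a)$ follows from the local criterion for flatness. Hence $I_\mu R=I_\mu\otimes_SR$, and $(b)$ holds because $I_\mu/\m I_\mu=P_\mu$. By $(b)$, the fiber ring of $I^sR$ is $\bigoplus_jA_{sj}\otimes K$. So the image of a reduction has no base points on the Grassmannian over $K$, which gives $(c)$.
\end{proof}

\subsection{Outline of the proof of \Cref{mainthm}}
The intersection of the ideals $VS$, taken over all parameter spaces, is invariant. To compute it we only need to decide which $P_\mu$ it contains. Proposition~\ref{propIn} shows that it contains $P_\mu$ if $\mu\supset\lambda$. If $\mu_i<\lambda_i$ for some $i$, then Proposition~\ref{propOut} gives a parameter space $V$ with $P_\mu\not\subset VS$. The first proposition also shows that the coefficients can be taken in $I_{\lambda-(s^m)}$. This allows us to pass to arbitrary reductions in a local ring by Nakayama's lemma. Finally, Lemma~\ref{lemBlock} reduces the case of the polynomial ring to the local case.

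\section{Homogeneous reductions and irreducible representations}\label{secHomog}

In this section we determine the intersection of the reductions $VS$.

\begin{proposition}\label{propIn}
Let $V$ be a parameter space. If $\mu\supset\lambda$, then $P_\mu=V\cdot P_{\mu-(s^m)}$.
\end{proposition}

\begin{proof}
By \eqref{eqLambda} we have $\mu_m\ge s$, so $\mu-(s^m)$ is a partition. As $V$ has no base points, the Koszul complex
\begin{equation*}
0\to{\textstyle\bigwedge^{\ell}}V\otimes\cP_\mu(-s\ell)\to\cdots\to{\textstyle\bigwedge^2}V\otimes\cP_\mu(-2s)\to V\otimes\cP_\mu(-s)\to\cP_\mu\to0
\end{equation*}
is exact. By \eqref{eqTwist}, its last map induces the multiplication $V\otimes P_{\mu-(s^m)}\to P_\mu$ on global sections. Splitting the complex into short exact sequences, we see that this multiplication is surjective as soon as
\begin{equation}\label{eqVanish}
H^j\big(G,\cP_\mu(-s(j+1))\big)=0\qquad\text{for } 1\le j\le\ell-1 .
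\end{equation}

The bundle in \eqref{eqVanish} is a direct sum of copies of $\Sch_\nu\cQ$, where $\nu_a=\mu_a-s(j+1)$ for all $a$. Suppose that \eqref{eqVanish} fails for some $j$. By Lemma~\ref{lemBott}, there is an $i$ with $j+1=\ell_i$ and $\mu_i-s\ell_i\le-n_i$. This says that $\mu_i\le\rho_i<\lambda_i$, contrary to $\mu\supset\lambda$.
\end{proof}

For the converse we need some notation. Given $i\in\{1,\dots,m\}$, let $M'$ be an $m_i\times n_i$ matrix of indeterminates. Let $S'$, $I'$, $I'_\nu$, $A'$ and $G'$ be the objects attached to $M'$. Consider the surjection
\begin{equation}\label{eqSigma}
\sigma\colon S\to S',\qquad M\mapsto\diag(1_{i-1},M').
\end{equation}
It sends a maximal minor involving each of the first $i-1$ columns to a maximal minor of $M'$, and all other maximal minors to zero. The latter minors cut out, as a set, the locus of subspaces $U\in G$ that contain the first $i-1$ standard basis vectors. We identify this locus with $G'$. Then $\sigma\colon A\to A'$ is the restriction of sections from $G$ to $G'$, and $\dim G'=\ell_i-1$.

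\begin{proposition}\label{propOut}
For each $i\in\{1,\dots,m\}$ there is a parameter space $V$ such that $P_\mu\not\subset VS$ for every partition $\mu$ with $\mu_i<\lambda_i$.
\end{proposition}

\begin{proof}
The sections of $\cO_G(s)$ that vanish on $G'$ have no common zero outside $G'$. Choose $\ell-\ell_i$ general such sections, and let $Z$ be their common zero locus. Both $G'$ and $Z\setminus G'$ have dimension at most $\ell_i-1$. Hence we can choose $\ell_i$ further sections of $\cO_G(s)$ without a common zero on $Z$. These $\ell$ sections together span a parameter space $V$. The space $V'=\sigma(V)$ has no base points on $G'$ and is spanned by $\ell_i$ elements. It is therefore a parameter space for $M'$.

Suppose that $P_\mu\subset VS$, where $\mu_i\le\lambda_i-1=\rho_i$. Then $I_\mu\subset VS$. Applying $\sigma$ and Lemma~\ref{lemBlock}, we obtain $I'_{(\mu_i,\dots,\mu_m)}\subset V'S'$. The rectangle $(\rho_i^{m_i})$ contains $(\mu_i,\dots,\mu_m)$, so \eqref{eqDEP} gives
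\begin{equation*}
(I')^{\rho_i}\subset I'_{(\mu_i,\dots,\mu_m)}\subset V'S'.
\end{equation*}
This contradicts Lemma~\ref{lemSocle}$(b)$ for the matrix $M'$.
\end{proof}

\begin{corollary}\label{corHomog}
The intersection of the ideals $VS$ over all parameter spaces $V$ equals $I_\lambda$.
\end{corollary}

\begin{proof}
The group $\GL(E)\times\GL(F)$ permutes the parameter spaces, so the intersection is a sum of some of the $P_\mu$. By Propositions~\ref{propIn} and~\ref{propOut}, it contains $P_\mu$ exactly when $\mu\supset\lambda$. We conclude by \eqref{eqDEP}.
\end{proof}

\section{Proof of \Cref{mainthm}}

\begin{proof}[Proof of \Cref{mainthm}]
Put $\lambda^-=\lambda-(s^m)$. Since $A_sP_{\lambda^-}\subset P_\lambda$, we have $I^sI_{\lambda^-}\subset I_\lambda$.

We first treat the local case, in the setting of Lemma~\ref{lemFlat}. Let $J$ be a reduction of $I^sR$. Its image in $A_s\otimes K$ contains a parameter space. By Lemma~\ref{lemFlat}$(b)$ and Proposition~\ref{propIn} over the field $K$, the ideal $JI_{\lambda^-}R\subset I_\lambda R$ maps onto $P_\lambda\otimes K=I_\lambda R/\n I_\lambda R$. By Nakayama's lemma,
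\begin{equation}\label{eqCoeff}
I_\lambda R=J\cdot I_{\lambda^-}R\subset J .
\end{equation}
Thus $I_\lambda R\subset\core(I^sR)$.

For the opposite inclusion, fix $e\ge1$. The ideals $VS$ are homogeneous, and $S$ is finite dimensional in degrees less than $e$. So by Corollary~\ref{corHomog} there are finitely many parameter spaces $V_1,\dots,V_u$ with $\bigcap_aV_aS\subset I_\lambda+\m^e$. Each $V_aR$ is a reduction of $I^sR$, and flat extensions commute with finite intersections. Therefore
\begin{equation*}
\core(I^sR)\subset\bigcap_{a=1}^uV_aR\subset I_\lambda R+\n^e .
\end{equation*}
As $e$ is arbitrary, Krull's intersection theorem gives $\core(I^sR)\subset I_\lambda R$. Together with \eqref{eqCoeff}, this proves the theorem for local rings.

Now consider $S=k[M]$, where $k$ is any field of characteristic zero. Corollary~\ref{corHomog} gives $\core(I^s)\subset I_\lambda$. It remains to prove that $I_\lambda=JI_{\lambda^-}$ for every reduction $J$ of $I^s$. We check this at each prime $\p$ of $S$. Let $i-1$ be the rank of $M$ over the residue field of $\p$. If $i-1=m$, then $I_\p=J_\p=S_\p$, and both sides localize to $S_\p$ by Lemma~\ref{lemBlock}.

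Suppose that $i\le m$. After permuting rows and columns, we may write
\begin{equation*}
M=\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix},
\end{equation*}
where $M_{11}$ is square of size $i-1$ and $\det M_{11}\notin\p$. Row and column operations over $S_\p$ turn $M$ into $\diag(1_{i-1},N')$, where $N'=M_{22}-M_{21}M_{11}^{-1}M_{12}$ has entries in $\p S_\p$. Once $\det M_{11}$ is inverted, the entries of $N'$ can replace those of $M_{22}$ as variables. So they form a regular sequence in $S_\p$. By Lemma~\ref{lemBlock},
\begin{equation}\label{eqLocalize}
(I_\mu)_\p=I_{(\mu_i,\dots,\mu_m)}(N')\qquad\text{for every }\mu .
\end{equation}
Apply this to $\mu=(s^m)$, $\lambda$ and $\lambda^-$. Since $(\lambda_i,\dots,\lambda_m)$ is the partition assigned to an $m_i\times n_i$ matrix, \eqref{eqCoeff} for $N'$ reads $(I_\lambda)_\p=J_\p(I_{\lambda^-})_\p$, as required.
\end{proof}

\begin{corollary}
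The core of $I^s\subset S$ is the intersection of the homogeneous reductions of $I^s$. Furthermore, $\core(I^s)_\p=\core(I^s_\p)$ for every prime $\p$ of $S$.
\end{corollary}

\begin{proof}
The first claim follows from \Cref{mainthm} and Corollary~\ref{corHomog}. The second follows from \eqref{eqLocalize} and the local case of \Cref{mainthm}.
\end{proof}

For the remaining results we take $k=\CC$.

\begin{corollary}\label{corClosed}
The ideal $\core(I^s)\subset S$ is integrally closed if and only if
\begin{equation*}
(m-1)\big(s(n-m)-1\big)\le1 .
\end{equation*}
\end{corollary}

\begin{proof}
By \eqref{eqLambda}, the left side equals $\lambda_1-\lambda_m$. Put $a=\lambda_m$. The ideal $I^a$ is the $a$-th symbolic power of the prime $I$ \cite[Cor.\ 9.18]{BV88}, so it is integrally closed. If $\lambda_1=\lambda_m$, then $I_\lambda=I^a$. If $\lambda_1-\lambda_m=1$, then $m=2$ and $\lambda=(a+1,a)$, and \eqref{eqDEP} gives $I_\lambda=I^a\cap\m^{2a+1}$. In both cases $I_\lambda$ is integrally closed.

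Suppose that $\lambda_1-\lambda_m\ge2$. By \eqref{eqLambda}, $\mu=(\lambda_1-1,\lambda_2,\dots,\lambda_{m-1},\lambda_m+1)$ is a partition, and $I_\mu\not\subset I_\lambda$ by \eqref{eqDEP}. Let $D$ be a discrete valuation ring between $S$ and its field of fractions. Over $D$, the matrix $M$ is equivalent to a diagonal matrix whose diagonal entries have valuations $b_1\le\dots\le b_m$. Every weight of $\Sch_\nu\CC^m$ is dominated by $\nu$, so $I_\nu D$ has valuation $\sum_i\nu_ib_i$ for every partition $\nu$. We have
\begin{equation*}
\sum_i\mu_ib_i-\sum_i\lambda_ib_i=b_m-b_1\ge0 .
\end{equation*}
By the valuative criterion, $I_\mu$ is integral over $I_\lambda$.
\end{proof}

Next we decide whether finitely many reductions suffice to cut out the core. For $w\in\PP^{n-1}$, let $G_w\subset G$ be the locus of subspaces containing $w$. When $m\ge2$, it is a translate of the subvariety $G'$ of \Cref{secHomog} for $i=2$. The proof of Proposition~\ref{propOut} used a parameter space whose restriction to one $G_w$ has the least possible dimension $\ell_2$. Usually this cannot happen for all $w$ at once.

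\begin{lemma}\label{lemRestrict}
Assume that $m\ge2$ and $\lambda_2>s$. For every parameter space $V$ there is a point $w$ with $\dim V|_{G_w}>\ell_2$.
\end{lemma}

\begin{proof}
Suppose not. Then $V|_{G_w}$ has dimension exactly $\ell_2$ for all $w$, since it has no base points. The finite surjective morphism $\psi\colon G\to\PP^{\ell-1}$ defined by $V$ maps each $G_w$ onto a linear space $L_w$ of dimension $\ell_2-1$.

The map $G_w\to L_w$ has degree at least two. Otherwise it would be finite and birational, hence an isomorphism, and $V|_{G_w}$ would be all of $H^0(G_w,\cO(s))$. This contradicts Lemma~\ref{lemSocle}$(a)$ for $G_w$, because $\rho_2\ge s$.

The set $T=\{(w,y)\mid y\in L_w\}\subset\PP^{n-1}\times\PP^{\ell-1}$ is a projective bundle over $\PP^{n-1}$, so it is a smooth variety. As a set, its fiber over $y\in\PP^{\ell-1}$ is the union of the finitely many linear spaces $\PP(U)$ with $U\in\psi^{-1}(y)$. By generic smoothness, this fiber is smooth for all $y$ in a dense open set $\Omega\subset\PP^{\ell-1}$. For such $y$ the spaces $\PP(U)$ are the irreducible components of a smooth scheme, so they are pairwise disjoint.

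Choose $w$ such that $L_w$ meets $\Omega$. A general point $y\in L_w$ lies in $\Omega$ and has two distinct preimages $U_1,U_2\in G_w$. Then $w\in\PP(U_1)\cap\PP(U_2)$, a contradiction.
\end{proof}

\begin{corollary}\label{corFinite}
In either of the rings $S$ and $S_\m$, the core of $I^s$ is an intersection of finitely many reductions if and only if
\begin{enumerate}[$(a)$]
\item $m=1$,
\item $s=1$ and $m=2$, or
\item $s=1$ and $n=m+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eqLambda}, these are exactly the cases in which $m=1$ or $\lambda_2=s$. In these cases, a partition that contains $(s^m)$ but not $\lambda$ has first part less than $\lambda_1$. So $I^s/I_\lambda$ has finite length by \eqref{eqDEP}, and finitely many reductions suffice.

Now let $m\ge2$ and $\lambda_2>s$. Let $Z$ be the locus of matrices of rank exactly one. Let $\p\subset\m$ be the prime ideal of its closure, and let $K$ be the residue field of $\p$. We use the notation of \eqref{eqSigma} with $i=2$. By \eqref{eqLocalize} and Lemma~\ref{lemFlat}, the fiber ring of $I_\p$ is $A'\otimes K$. Since $\rho_2<\lambda_2$, we see from \eqref{eqDEP}, \eqref{eqLocalize} and Lemma~\ref{lemFlat}$(a)$ that $I_\p^{\rho_2}\not\subset(I_\lambda)_\p$. Localization commutes with finite intersections. It therefore suffices to prove that
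\begin{equation}\label{eqGeneric}
I_\p^{\rho_2}\subset J_\p\qquad\text{for every reduction $J$ of $I^sS_\m$.}
\end{equation}

Let $W$ be the image of $J_\p$ in $I^s_\p/\p I^s_\p=A'_s\otimes K$. We claim that $\dim_KW>\ell_2$. After clearing denominators, we find polynomials $f_1,\dots,f_\ell\in J\cap I^s$ whose components $v_1,\dots,v_\ell$ of degree $sm$ span a parameter space $V$. The sheaf $\cF=I^s\otimes_S\cO_Z$ is locally free, because $Z$ is a single orbit. So it is enough to find one closed point of $Z$ at which the $f_a$ span more than $\ell_2$ dimensions in the fiber of $\cF$.

At the matrix $z_0=\diag(1,0)$, the map $\sigma$ induces a surjection $\cF(z_0)\to A_s'$. Its composition with $A_s\to\cF(z_0)$ is restriction to $G'$. Translating by the group, we see that the image of $V$ in $\cF(z)$ has dimension at least $\dim V|_{G_w}$ whenever $z\in Z$ has row space $w$. By Lemma~\ref{lemRestrict}, we can fix $z$ such that this image has dimension greater than $\ell_2$. For $t\in\CC^*$, the rank of the $f_a$ in $\cF(tz)$ equals the rank in $\cF(z)$ of the elements $t^{-sm}f_a(tM)\in I^s$. These depend polynomially on $t$ and specialize to the $v_a$ at $t=0$. So the rank exceeds $\ell_2$ for general $t$, which proves the claim.

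By Lemma~\ref{lemFlat}$(c)$, the space $W$ contains a parameter space for $G'$ over $K$. By the claim, it contains it properly. Lemma~\ref{lemSocle}$(c)$ now gives $A'_{\rho_2}\otimes K=W\cdot(A'_{\rho_2-s}\otimes K)$. By Nakayama's lemma, $I_\p^{\rho_2}=J_\p I_\p^{\rho_2-s}$, and \eqref{eqGeneric} follows.
\end{proof}

\begin{example}
Take $s=1$.
\begin{enumerate}[$(a)$]
\item For a $2\times n$ matrix, $\core(I)=I_{(n-2,1)}$ is generated by the translates of
\begin{equation*}
x_{11}^{\,n-3}(x_{11}x_{22}-x_{12}x_{21}).
\end{equation*}
It equals $I$ for $n=3$ and $\m I$ for $n=4$. For $n=5$, the element $\Delta_2^2$ is integral over the core but does not belong to it.

\item For a $3\times5$ matrix, $\core(I)=I_{(3,2,1)}$. Although $I$ is prime, its core is not integrally closed and is not an intersection of finitely many reductions. So the finiteness asked for in Question $(ii)$ of the introduction of \cite{CPU01} fails for this ideal.
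\end{enumerate}
\end{example}

\begin{remarkQuestion}
Two natural cases are not covered by our results.
\begin{enumerate}[$(a)$]
\item What is the core of the ideal of $t\times t$ minors of $M$ for $1<t<m$? It is again a sum of some of the $P_\mu$. However, the fiber ring is in general no longer the coordinate ring of a Grassmannian, and multiplication by $t\times t$ minors sends $P_\mu$ into a sum of several irreducible representations. The proof of Proposition~\ref{propIn} therefore does not carry over.

\item We used characteristic zero for the decomposition of $S$, for \eqref{eqDEP} and for Bott's theorem. Does the Hilbert function of $\core(I^s)$ depend on the characteristic of $k$?
\end{enumerate}
\end{remarkQuestion}

\end{document}
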